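\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip}
\usepackage[utf8]{inputenc}
\title{The mean value of $\gcd(n,\phi(n))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\begin{abstract}
All groups of order $n$ are cyclic exactly when $\gcd(n,\phi(n))=1$. Let $A(x)$ be the mean value of this gcd over $n\le x$. Erd\H{o}s, Luca, and Pomerance showed that $A(x)$ exceeds every power of $\log x$ but is $x^{o(1)}$. We prove that $\log A(x)=\log x/(\log\log x)^{1+o(1)}$. For the contribution $A^\flat(x)$ of the squarefree $n$, we obtain the asymptotic formula
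\[ \log A^\flat(x)\sim \kappa\,\frac{\log x}{\log\log x\cdot\log^* x},\qquad \kappa=0.431\ldots, \]
where $\log^*$ is the inverse of the tower function.
\end{abstract}

\maketitle

\section{Introduction}
Put $g(n)=\gcd(n,\phi(n))$. By the criterion of Dickson \cite{dickson} and Szele \cite{szele}, $g(n)=1$ if and only if every group of order $n$ is cyclic. Such $n$ are squarefree. For any squarefree $n$, the value $g(n)$ measures the failure of cyclicity: it is the product of the primes $p$ for which some group of order $n$ has a nonnormal Sylow $p$-subgroup. Erd\H{o}s \cite{erdos} showed that $g(n)=1$ for $(e^{-\gamma}+o(1))x/\log\log\log x$ integers $n\le x$, and Pollack \cite{pollack22} refined this to an asymptotic series.

The small and the typical values of $g$ are now well understood; see Erd\H{o}s, Luca, and Pomerance \cite{ELP} and Stucky \cite{stucky}. Much less has been known about the mean values
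\[ A(x)=\frac1x\sum_{n\le x}g(n),\qquad A^\flat(x)=\frac1x\sum_{n\le x}\mu^2(n)g(n). \]
It is shown in \cite{ELP} that for each fixed $k$, as $x\to\infty$,
\[ (\log x)^k\le A(x)\le \exp\left((1+o(1))\frac{\log x\,\log\log\log x}{\log\log x}\right), \]
and we know of no better lower bound in the literature. Upper bounds for the companion problem on $\gcd(n,\sigma(n))$ appear in \cite{pollack11,PP}.

We find that the answer involves $\log^*x$, the number of times the logarithm must be applied to $x$ to reach a value $\le1$.

\begin{thm}\label{thm:main} There is a constant $\kappa>0$ such that, as $x\to\infty$,
\[ A^\flat(x)=\exp\left((\kappa+o(1))\frac{\log x}{\log\log x\cdot\log^*x}\right). \]
\end{thm}

The constant is explicit. For $z>0$, let
\begin{equation}\label{eq:Delta} E(z)=\int_z^\infty \frac{e^{-s}}{s}\,ds,\qquad \Delta(z)=z-\int_z^\infty\big(e^{E(s)}-1\big)\,ds. \end{equation}
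Then $\kappa=0.431\ldots$ is the unique zero of the increasing function $\Delta$. Every logarithmico-exponential function tending to infinity eventually exceeds some iterate of the logarithm \cite{hardy}. So Theorem \ref{thm:main} shows that $\log A^\flat(x)$ does not have the order of magnitude of any function on Hardy's scale.

For the unrestricted mean, we determine the logarithm up to a factor $O(\sqrt{\log^*x})$.

\begin{thm}\label{thm:all} For all large $x$,
\[ \frac{\log x}{\log\log x\cdot\sqrt{\log^*x}}\ll\log A(x)\ll\frac{\log x}{\log\log x}. \]
\end{thm}

The new part of Theorem \ref{thm:all} is the lower bound, which we expect to be sharp, although we cannot prove this. The upper bound is a short argument in the manner of Wirsing \cite{wirsing} and of Pollack and Pomerance \cite{PP}.

Our proofs count subtrees of Pratt trees, and $\kappa$ arises from the branching model for these trees proposed by Ford, Konyagin, and Luca \cite{FKL}. The information we need on shifted primes is Lemma \ref{lem:transfer}. We deduce it from a theorem of Fouvry and Radziwi\l\l{} \cite{FR} and from the Type II estimate in OpenAI's recent preprint \cite{OAI} on the Poisson--Dirichlet law for $p-1$. That lemma is a variant of the main result of \cite{OAI} (see also \cite{chowla} for related work), and we claim no priority for it. The estimate $\log A(x)=\log x/(\log\log x)^{1+o(1)}$, and the same estimate for $A^\flat$, need neither \cite{FR} nor \cite{OAI}; see the remark in \S\ref{sec:end}.

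\subsection*{Notation} Throughout, $p$, $q$, and $\ell$ denote primes, and $\log_k$ is the $k$-fold iterated logarithm. The least prime factor of $n$ is $P^-(n)$, with $P^-(1)=\infty$. We set $V(\zeta)=\prod_{p\le\zeta}(1-1/p)$. In a sum, $n\sim X$ means $X<n\le2X$.

\section{Lemmata}
In this section $X$ is large, $L=\log X$, and $W=\exp(L^{0.24})$. Given fixed numbers $0.1<a_1<\dots<a_K<0.2$, let $\omega_i(h)$ count the prime divisors of $h$ in the \emph{band} $[\exp(L^{a_i}),\exp(2L^{a_i})]$, and put
\[ w(h)=\prod_{i=1}^K\omega_i(h)2^{1-\omega_i(h)}\in[0,1]. \]
Our first lemma is the one-sided marked Type II estimate of \cite[\S3]{OAI}, with the parameters there taken as $q=1/2$ and $v=0$. (The weight there is our $w$ times a normalizing factor that tends to $(\log2)^{-K}$.)

\begin{lem}\label{lem:II} Fix $\delta,D>0$. There is a $K=K(\delta,D)$ for which the following holds for every fixed choice of $a_1,\dots,a_K$. Let $|F|\le1$, with $F(ph)=F(h)$ for all $p$ in the bands. Let $H_1,H_2\ge X^\delta$, with $H_1H_2\asymp X$. Let $I\subset[H_1,2H_1]$ be an interval, and let $|\beta_r|\le1$ be supported on those $r\in[H_2,2H_2]$ with $P^-(r)>W$. Then
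\[ \sum_{m\in I}\sum_r\left(\one_{m\text{ prime}}-\frac{\one_{P^-(m)>W}}{V(W)\log m}\right)\beta_rF(mr-1)w(mr-1)\ll XL^{-D}. \]
\end{lem}

The next is contained in \cite[Corollary 1.1]{FR}.

\begin{lem}\label{lem:FR} Fix $D>0$. Suppose $MN\asymp X$ and $\exp(L^{1/4})\le N\le\exp(L^{0.9})$. Let $|\alpha_m|\le1$ be supported on $(M,2M]$, and let $\beta$ be the indicator function of the primes in a subinterval of $(N,2N]$. Then
\[ \sum_{k\le X^{0.503}}\Bigg|\sum_{mn\equiv-1\ (\mathrm{mod}\ k)}\alpha_m\beta_n-\frac1{\phi(k)}\sum_{(mn,k)=1}\alpha_m\beta_n\Bigg|\ll XL^{-D}. \]
\end{lem}

Together these show that the large prime factors of $q-1$ behave like those of a random integer, even on fairly rare events.

\begin{lem}\label{lem:transfer} Let $\lambda_d\ge0$ be supported on integers with $P^-(d)>\exp(L^{0.9})$, and suppose that $\sum_{d\mid h}\lambda_d\le B$ for all $h\le2X$. Then, uniformly in $\lambda$ and $B$, as $X\to\infty$,
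\[ \sum_{q\sim X}\log q\sum_{d\mid q-1}\lambda_d=(1+o(1))X\sum_{d\le X}\frac{\lambda_d}d+O(BXL^{-1/4}). \]
\end{lem}

\begin{proof} We may assume $B=1$. Let $\Qq$ be the set of primes in $(\exp(L^{0.3}),\exp(L^{0.9})]$, let $\omega_\Qq(h)$ count those dividing $h$, and let $\chi(h)=\one_{\omega_\Qq(h)\ge1}$. Write $\Aa$ for the class of functions $a=F\chi$, where $0\le F\le1$ and $F(\ell h)=F(h)$ for all $\ell\in\Qq$. Put
\[ \Sg(h)=\prod_{\ell\mid h}\frac{\ell}{\ell-1}\prod_{\ell\nmid h}\left(1-\frac1{(\ell-1)^2}\right), \]
\[ P(a)=\sum_{q\sim X}a(q-1)\log q,\qquad Q(a)=\sum_{n\sim X}a(n-1)\Sg(n-1). \]
Recall that $\Sg$ has mean value $1$ and bounded mean square.

\emph{Step 1: Sieving.} Let $a=F\chi\in\Aa$. Unless $\ell^2\mid h$ for some $\ell\in\Qq$, we have Ramar\'e's identity
\[ a(h)=\sum_{\ell m=h,\ \ell\in\Qq}\frac{F(m)}{1+\omega_\Qq(m)}, \]
and both sides always lie in $[0,1]$. Split the ranges of $\ell$ and $m$ into intervals of ratio $1+L^{-10}$, and apply Lemma \ref{lem:FR}. Bounding trivially both the exceptional $h$ and the boxes that meet the boundary of $X<\ell m+1\le 2X$, we get
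\begin{equation}\label{eq:I} \sum_{k\le X^{0.503}}\Bigg|\sum_{n\sim X,\ k\mid n}a(n-1)-\frac1{\phi(k)}\sum_{n\sim X,\ (n-1,k)=1}a(n-1)\Bigg|\ll XL^{-5}. \end{equation}

Fix a small $\delta>0$, and put $Z=X^\delta$ and $u=1/(2\delta)$. Suppose that $W\le\zeta\le Z$, and that $0\le c_r\le L$ is supported on those $r\le2\sqrt X$ with $P^-(r)>Z$. We claim that
\begin{equation}\label{eq:sieve} \sum_rc_r\sum_{\substack{n\sim X,\ r\mid n\\P^-(n)>\zeta}}a(n-1)=\big(1+O(e^{-u/250})\big)V(\zeta)Q(a)\sum_r\frac{c_r}r+O(XL^{-2}), \end{equation}
the first implied constant being absolute. Sift out the prime $2$ exactly, and the odd primes up to $\zeta$ by the upper and lower weights of the fundamental lemma \cite[Lemma 6.3]{IK}, of level $X^{0.002}$. Call the resulting weights $\xi_k^\pm$. The moduli $rk$ that occur are distinct and at most $X^{0.503}$, so \eqref{eq:I} applies. In the main term, $a(h)$ is multiplied by
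\[ \sum_{(r,h)=1}\frac{c_r}{\phi(r)}\sum_{(k,h)=1}\frac{\xi^\pm_k}{\phi(k)}. \]
The sum on $r$ is $\sum_rc_r/r+O(X^{-\delta/2})$. The sum on $k$ is $1+O(e^{-u/250})$ times
\[ \prod_{\ell\le\zeta,\ \ell\nmid h}\left(1-\frac1{\ell-1}\right)=(1+o(1))V(\zeta)\Sg(h), \]
all of these quantities vanishing for odd $h$. This proves \eqref{eq:sieve}. Taking $r=1$, $\zeta=Z$, and $\delta$ a small absolute constant gives
\begin{equation}\label{eq:crude} P(a)\ll Q(a)+XL^{-2}\qquad(a\in\Aa). \end{equation}

\emph{Step 2: Detecting primes.} Let $K=K(\delta,30)$. Suppose that $a\in\Aa$ has the form $Fw$, with $F$ and $w$ as in Lemma \ref{lem:II}. Chebyshev's identity gives
\begin{equation}\label{eq:cheb} \sum_{n\sim X,\ P^-(n)>Z}a(n-1)\log n=P(a)+\Sigma_1+\Sigma_2+O(X^{1-\delta}L). \end{equation}
Here $\Sigma_1$ and $\Sigma_2$ are the sums of $a(pr-1)\log p$ over $pr\sim X$ with $P^-(pr)>Z$, subject to $r>\sqrt X$ and to $Z<r\le\sqrt X$, respectively.

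The left side of \eqref{eq:cheb} is evaluated by \eqref{eq:sieve}. So is $\Sigma_1$, since it includes every term with $p\le\sqrt X$ and none with $p>2\sqrt X$. By Mertens' theorems, the two main terms are $2ue^{-\gamma}Q(a)$ and $(u-1)e^{-\gamma}Q(a)$.

In $\Sigma_2$, split both variables into intervals of ratio $1+L^{-10}$. There are $O(L^{22})$ boxes, and on each of them $\log p$ is constant to within $O(L^{-10})$. Applying Lemma \ref{lem:II} to the interior boxes and the trivial bound to the rest,
\[ \Sigma_2=\frac1{V(W)}\sum_{\substack{Z<r\le\sqrt X\\P^-(r)>Z}}\ \sum_{\substack{n\sim X,\ r\mid n\\P^-(n)>W}}a(n-1)+O(XL^{-2}). \]
Now use \eqref{eq:sieve} with $\zeta=W$. If $\varpi$ denotes Buchstab's function, the sum of $1/r$ tends to $\int_1^u\varpi(v)\,dv=(u+1)\varpi(u+1)-1$. Thus \eqref{eq:cheb} yields
\[ P(a)=\Big(1+(u+1)\big(e^{-\gamma}-\varpi(u+1)\big)+O(ue^{-u/250})\Big)Q(a)+O(XL^{-2}). \]
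Since $\varpi(v)-e^{-\gamma}$ decays faster than any power of $v$ \cite[\S7.2]{MV}, for any given $\theta>0$ we can fix $\delta$, and hence $K$, so that
\begin{equation}\label{eq:marked} |P(a)-Q(a)|\le\theta Q(a)+O(XL^{-2}). \end{equation}

\emph{Step 3: Removing the weight $w$.} Let $F(h)=\min\{1,\sum_{d\mid h}\lambda_d\}$. Choose weights $w_1,\dots,w_\nu$ belonging to disjoint sets of $K$ exponents, and put $v_j=\prod_{i\le j}(1-w_i)$. Then
\[ F\chi=\sum_{j=1}^\nu(F\chi v_{j-1})w_j+F\chi v_\nu. \]
Every term lies in $\Aa$, and $F\chi v_{j-1}$ is invariant under the primes in the bands of $w_j$. By \eqref{eq:marked} and \eqref{eq:crude},
\[ P(F\chi)=(1+O(\theta))Q(F\chi)+O(Q(Fv_\nu))+O_{\theta,\nu}(XL^{-2}). \]
By the upper bound sieve, $\chi(n-1)=0$ for $O(XL^{-0.6})$ integers $n\sim X$, and for $O(XL^{-1.6})$ primes $n\sim X$. So by Cauchy--Schwarz we may delete $\chi$ at a cost of $O(XL^{-0.3})$.

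In $Q(F)$ and $Q(Fv_\nu)$, expand $F$ and write $n-1=dk$. The sieve shows that the $d\in(X\exp(-L^{0.3}),2X]$ in the support of $\lambda$ have reciprocal sum $O(L^{-0.6})$. By Cauchy--Schwarz again, they contribute $O(XL^{-0.3})$. For the remaining $d$ we have $\Sg(dk)=(1+o(1))\Sg(k)$ and $v_\nu(dk)=v_\nu(k)$, and $k$ runs over an interval of length $X/d\ge\exp(L^{0.3})$. Over this interval $\Sg$ has mean $1+o(1)$. By the method of moments, the numbers of prime factors of $k$ in the $\nu K$ bands tend in law to independent Poisson variables of mean $\log2$. Hence the mean of $v_\nu$ tends to $(1-c)^\nu$, for some $c=c(K)>0$. Fix $\nu$ with $(1-c)^\nu<\theta^2$, so that the mean of $\Sg v_\nu$ is $O(\theta)$. We conclude that
\[ P(F)=(1+O(\theta))X\sum_{d\le X}\lambda_d/d+O_\theta(XL^{-0.3}). \]
As $\theta$ is arbitrary, the lemma follows.
\end{proof}

For much rarer events we use a form of the Bombieri--Vinogradov theorem.

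\begin{lem}\label{lem:BV} For $Z\ge1$,
\[ \sum_{d\le X^{1/3},\ P^-(d)>Z}\left|\vartheta(X;d,1)-\frac{\vartheta(X)}{\phi(d)}\right|\ll(X/Z+X^{5/6})L^6. \]
\end{lem}

\begin{proof} Every nonprincipal character to one of these moduli has conductor exceeding $Z$. Passing to primitive characters bounds the left side by
\[ \ll X^{5/6}+L\sum_{Z<k\le X^{1/3}}\frac1{\phi(k)}\sideset{}{^*}\sum_{\chi\bmod k}|\psi(X,\chi)|. \]
By Vaughan's mean value theorem \cite[Chapter 28]{davenport}, the terms with $k\sim Y$ contribute $O((X/Y+X^{5/6}+X^{1/2}Y)L^4)$ to the last sum. Now sum over dyadic $Y$.
\end{proof}

The constant $\kappa$ enters through the function
\[ G(z,u)=(e^u-1+e^{-z})/z. \]

\begin{lem}\label{lem:ode} A differentiable function $\Psi$ on a subinterval of $(0,\infty)$ satisfies $\Psi'(z)=-G(z,\Psi(z))$ if and only if $ze^{E(z)-\Psi(z)}-\Delta(z)$ is constant.
\end{lem}

\begin{proof} The derivative of this expression is $e^{E-\Psi}(1-e^{-z}-z\Psi'-e^{\Psi})$. \end{proof}

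\section{Proof of Theorem \ref{thm:main}}
\subsection{Outline}
Let $b(n)=n/g(n)$. Comparing prime powers shows that $b(n)$ is the product of those $p\mid n$ for which $n$ has no prime factor $q\equiv1\pmod p$. Put $R(x)=\sum_{n\le x}1/b(n)$, and let $R^\flat(x)$ be the same sum over squarefree $n$. Then
\begin{equation}\label{eq:AR} \frac{R(x/\log^2x)}{\log^2x}\ll A(x)\le R(x), \end{equation}
and likewise for $A^\flat$ and $R^\flat$. The upper bound is clear. For the lower bound, given $n\le x/\log^2x$, there are $\gg x/(n\log x)$ primes $p\in(x/2n,x/n]$ not dividing $n$. Each has $g(np)\ge n/b(n)$, and no integer arises as $np$ more than $O(\log x)$ times.

From now on,
\[ y=\frac{\log x}{\log_3x},\qquad t(n)=\frac{\log n}{\log y}, \]
and $n$ is called \emph{rough} if $P^-(n)>y$. We use Lemma \ref{lem:transfer} in the following form. Let $1\le S<T\le(\log y)^{1/10}$ and $0\le s\le(\log y)^{1/2}$. Let $\lambda\ge0$ be supported on rough integers, with $\sum_{d\mid h}\lambda_d\le B$ for $h\le2y^T$. Then, uniformly,
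\begin{equation}\label{eq:T} \sum_{y^S<q\le y^T}\frac{e^{-st(q)}}q\sum_{d\mid q-1}\lambda_d=(1+o(1))\int_S^T\Bigg(\sum_{d\le y^t}\frac{\lambda_d}d\Bigg)e^{-st}\,\frac{dt}t+O\left(\frac B{(\log y)^{1/4}}\right). \end{equation}
To see this, multiply the formula of Lemma \ref{lem:transfer} by $e^{-st(X)}/(X^2\log X)$ and integrate over $y^S\le X\le y^T$. A prime in $(2y^S,y^T]$ receives the weight $(1+o(1))e^{-st(q)}/q$, while the primes near the endpoints contribute $O(B/\log y)$.

A \emph{diagram} is a rooted tree labeled by primes exceeding $y$, in which the children of a vertex labeled $q$ have distinct labels, all dividing $q-1$. Labels may repeat in different branches. The \emph{value} of a diagram is the product of its labels.

Here is the idea of the proof. The sum $R^\flat(x)$ counts products of diagrams, weighted by the reciprocals of their roots alone. On average, a prime near $y^t$ is the root of about $e^{\kappa t}$ diagrams. Combining $k$ diagrams costs a factor $1/k!$, so it is profitable only when $k$ is at most exponential in $t$. One can then place the $k$ roots under a single new root, and repeat. It takes about $\log^*x$ rounds to reach the size $x$, and each round adds a layer as large as the one below it. Thus only a proportion $1/\log^*x$ of $\log x$ earns the gain. We prove the upper bound in \S\ref{sec:upper}, and carry out the construction in \S\S\ref{sec:grow}--\ref{sec:end}.

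\subsection{The upper bound}\label{sec:upper}
Fix a small $\eta>0$, and put
\[ J=\log^*x-\lceil\sqrt{\log^*x}\rceil,\quad \varepsilon=\frac{\kappa+2\eta}J,\quad\varepsilon'=\varepsilon-\varepsilon^2,\quad z_0=\log\frac2\varepsilon. \]
For $q>y$, let $f(q)$ be the sum of $e^{-\varepsilon t(m)}$ over all diagrams with root $q$, where $m$ is the value. Extend $f$ multiplicatively to the rough squarefree integers, and by zero elsewhere. Then
\begin{equation}\label{eq:f} f(q)=e^{-\varepsilon t(q)}\prod_{p\mid q-1,\ p>y}(1+f(p))=e^{-\varepsilon t(q)}\sum_{d\mid q-1}f(d). \end{equation}
For $z\ge0$, define
\[ \Phi(z)=\sum_{q>y}\frac{f(q)}qe^{-zt(q)}\in[0,\infty]. \]

If $n$ is rough and squarefree, attach each $p\mid g(n)$ to the least $q\mid n$ with $q\equiv1\pmod p$. This expresses $n$ as a product of values of diagrams, one rooted at each prime dividing $b(n)$. So the sum of $e^{-\varepsilon t(n)}/b(n)$ over such $n$ is at most $\prod_q(1+f(q)/q)\le e^{\Phi(0)}$. Deleting the primes $p\le y$ from an integer cannot increase $b$. Hence, by Rankin's trick,
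\begin{equation}\label{eq:rankin} \log R^\flat(x)\le\pi(y)+\varepsilon t(x)+\Phi(0). \end{equation}
We will show that $\Phi(0)\le\log_2x$.

Since $e^{-z_0t}+e^{-\varepsilon t}\le1$ for $t\ge1$, induction in \eqref{eq:f} gives $1+f(q)\le e^{z_0t(q)}$. Therefore $\sum_{d\mid h}f(d)\le e^{z_0t(h)}$ for all $h$, and
\[ \Phi(z_0+1)\le\sum_{q>y}e^{-t(q)}/q=E(1)+o(1)\le1. \]
Put $I(v)=\int_v^\infty G(s,\Phi(s))\,ds$. We claim that, uniformly for $0\le z\le z_0+1$,
\begin{equation}\label{eq:key} \Phi(z)\le(1+o(1))I(z+\varepsilon)+o(1)\,e^{2\Phi(z+\varepsilon')}. \end{equation}

Let $T=(\log_3y)^2$. To the primes $q\le y^T$ we apply \eqref{eq:T}, with $\lambda=f$, $s=z+\varepsilon$, and $B=e^{z_0(T+1)}=(\log y)^{o(1)}$. The error term is $o(1)$. For every $s>0$,
\[ \int_1^\infty\Bigg(\sum_{d\le y^t}\frac{f(d)}d\Bigg)e^{-st}\,dt=\frac1s\Bigg(e^{-s}+\sum_{d>1}\frac{f(d)}de^{-st(d)}\Bigg)\le G(s,\Phi(s)). \]
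Integrating over $s\ge z+\varepsilon$ shows that the integral in \eqref{eq:T} is at most $I(z+\varepsilon)$.

For $q>y^T$ and $d\mid q-1$, we have
\[ e^{-(z+\varepsilon)t(q)}\le e^{-(z+\varepsilon')t(d)}e^{-\varepsilon^2T/2}q^{-\rho},\quad\text{where }\rho=\frac{\varepsilon^2}{2\log y}. \]
The Brun--Titchmarsh inequality, applied on the ranges $q\sim2^jd$, gives
\[ \sum_{q\equiv1\ (\mathrm{mod}\ d)}q^{-1-\rho}\ll\frac1{\phi(d)}\sum_{j\ge0}\frac{2^{-j\rho}}{j+1}\ll\frac{\log_2y}{\phi(d)}. \]
Summing on $d$, the primes $q>y^T$ contribute $\ll e^{-\varepsilon^2T/2}(\log_2y)e^{2\Phi(z+\varepsilon')}$. This proves \eqref{eq:key}.

Because $t(q)>1$, we have $\Phi(s)\le e^{v-s}\Phi(v)$ for $s\ge v$. By convexity, $e^{\Phi(s)}-1\le e^{v-s}(e^{\Phi(v)}-1)$, and so
\begin{equation}\label{eq:Ibound} I(v)\le G(v,\Phi(v))\le e^{\Phi(v)}/v. \end{equation}
We now decrease $z$ in steps of length $\varepsilon'$, through three ranges.

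First, if $3\le z\le z_0+1$ and $\Phi(z+\varepsilon')\le1$, then \eqref{eq:key} and \eqref{eq:Ibound} give $\Phi(z)\le e/3+o(1)\le1$. Hence $\Phi(3)\le1$. It follows that $\Phi(v)\le e^{3-v}$ and $I(v)\le e^{3-v}$ for all $v\ge3$.

Next, let $z_1$ be a large constant, and consider the problem
\[ \Psi'(z)=-(1+\theta)G(z,\Psi(z)),\qquad\Psi(z_1)=e^{4-z_1}. \]
When $\theta=0$, the constant in Lemma \ref{lem:ode} tends to $0$ as $z_1\to\infty$. Since $\Delta(z)\ge\Delta(\kappa+\eta)>0$ for $z\ge\kappa+\eta$, we can fix $z_1$ so that the solution exists on all of $[\kappa+\eta,z_1]$. By continuous dependence on parameters, the same is true for some fixed $\theta\in(0,1)$; let $\Psi$ be that solution. Suppose $z\in[\kappa+\eta,z_1]$, and that $\Phi(s)\le\Psi(s)$ whenever $z+\varepsilon'\le s\le z_1$. Then $\Phi(z+\varepsilon')$ is bounded, and \eqref{eq:key} gives
\[ \Phi(z)\le\Psi(z)-e^{4-z_1}+(1+\theta)e^{3-z_1}+o(1)\le\Psi(z). \]
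By induction, $\Phi(\kappa+\eta)\le\Psi(\kappa+\eta)\ll_\eta1$.

Finally, \eqref{eq:key} and \eqref{eq:Ibound} give $\Phi(z)\le(2/\varepsilon)e^{2\Phi(z+\varepsilon')}$ all the way down to $z=0$. So for large $x$ and any $u\ge1/\varepsilon$,
\[ 3\Phi(z+\varepsilon')\le u\quad\text{implies}\quad3\Phi(z)\le6ue^{2u/3}\le e^u. \]
As $J\varepsilon'\ge\kappa+\eta$, we have $3\Phi(J\varepsilon')\le1/\varepsilon$. After $J$ steps we find that
\[ \log^*\Phi(0)\le J+\log^*(1/\varepsilon)\le\log^*x-3, \]
whence $\Phi(0)\le\log_2x$. Now \eqref{eq:rankin} yields
\begin{equation}\label{eq:upper} \log R^\flat(x)\le(\kappa+2\eta+o(1))\frac{\log x}{\log_2x\cdot\log^*x}. \end{equation}

\subsection{Growing trees}\label{sec:grow}
Call a rough integer $m$ a \emph{tree} if $b(m)$ is prime. This prime, the \emph{root}, is the largest prime factor of $m$. Every other prime factor can be reached from the root by steps $q\to p$, where $p\mid q-1$, without leaving the prime factors of $m$. Everything in this subsection holds equally if all trees are required to be squarefree and $R$ is replaced by $R^\flat$.

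Let $4\le S<T\le U$. A tree $m$ has \emph{type} $(S,T,U)$ if $m\le y^U$, its root lies in $(y^S,y^T]$, and its other prime factors are at most $y^S$. We say that $(S,T,U,H)$ is \emph{attainable} if, for every positive integer $N\le x^4y^{-4U}$,
\[ \sum_{\substack{m\text{ of type }(S,T,U)\\(m,N)=1}}\frac1{b(m)}\ge e^H. \]
A \emph{$k$-forest} is an integer $n$ that is a product of $k$ pairwise coprime trees of the given type. Write $d(n)$ for the product of their roots, which are the primes exceeding $y^S$ that divide $n$. Note that $b(n)\mid d(n)$.

\begin{lem}\label{lem:forest} If $(S,T,U,H)$ is attainable, $k\ge1$, and $N\le x^4y^{-4kU}$, then the sum of $1/d(n)$ over the $k$-forests $n$ coprime to $N$ is at least $e^{kH}/k!$.
\end{lem}

\begin{proof} Choose trees $m_1,\dots,m_k$ in turn, with $m_i$ coprime to $N\prod_{j<i}m_j\phi(m_j)$. This number is at most $x^4y^{-4U}$, so the sum of $\prod_i1/b(m_i)$ over all such sequences is at least $e^{kH}$. The product $n$ and the order of the roots determine the sequence. Indeed, the later trees are coprime to $\phi(m_1)$, so the primes of $m_1$ are exactly those reachable from the first root through prime factors of $n$. Remove $m_1$ and repeat.
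\end{proof}

\begin{lem}\label{lem:count} For every positive integer $h$ and every $u\ge 0$, at most $2^{2u+t(h)}$ rough integers $n\le y^u$ satisfy $b(n)\mid h$.
\end{lem}

\begin{proof} We identify $n$ by yes-or-no questions. A prime $p>y$ is a candidate if it divides $h$, or divides $q-1$ for a prime $q$ already known to divide $n$. Take the largest unexamined candidate $p$, and ask whether $p,p^2,\dots$ divide $n$ until the answer is no. Repeat until no candidates remain. Since $b(n)\mid h$, this finds every prime factor of $n$. There are at most $u$ positive answers, and at most $t(h\phi(n))\le t(h)+u$ negative ones.
\end{proof}

\begin{lem}\label{lem:join} Let $x$ be large. Suppose that $(S,T,U,H)$ is attainable, that $U\le T\log_2y$, and that $k$ is an integer with $7\le k\le e^{H-1}$. Suppose also that either
\begin{enumerate}
\item $c=1$ and $kU\le(\log_3y)^2$, or
\item $c=3$ and $kU\le\frac15S\log y$.
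\end{enumerate}
Then $(S',T',U',H')$ is attainable, where
\[ S'=ckT,\qquad T'=(ck+1)T,\qquad U'=kU+T',\qquad H'=k(H-\log k). \]
\end{lem}

\begin{proof} Let $N\le x^4y^{-4U'}$, and let $\lambda_d$ count the $k$-forests $n$ coprime to $N$ with $d(n)=d$. This vanishes unless $d\le y^{kT}$ and $P^-(d)>y^S$. Lemmas \ref{lem:forest} and \ref{lem:count} give
\[ \sum_d\frac{\lambda_d}d\ge\frac{e^{kH}}{k!},\qquad\lambda_d\le8^{kU},\qquad\sum_{d\mid h}\lambda_d\le4^{U'}\quad(h\le2y^{T'}). \]
We have $\log(T'/S')\ge1/(4k)$, and we claim that
\begin{equation}\label{eq:join} \sum_{y^{S'}<q\le y^{T'}}\frac1q\sum_{d\mid q-1}\lambda_d\ge\frac{e^{kH}}{8k\cdot k!}-1. \end{equation}
In case (i) this follows from \eqref{eq:T}, since $U'\le3(\log_3y)^2$ and so $4^{U'}=(\log y)^{o(1)}$. In case (ii), we use Lemma \ref{lem:BV} with $Z=y^S$, partial summation, and Mertens' theorem. Here $\lambda_d\le y^{S/2}$ and $T'\le S\log y$, so the total error from Lemma \ref{lem:BV} is $\ll y^{-S/2}(T'\log y)^7=o(1)$.

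Since $U'\le S'(\log_2y+2)$ and $N$ has at most $y^2$ prime factors, the primes $q\mid N$ contribute at most $4^{U'}y^{2-S'}\le1$ to \eqref{eq:join}. The remaining pairs $(q,n)$ give distinct trees $qn$, of type $(S',T',U')$ and coprime to $N$. As $16k\cdot k!\le k^k$ for $k\ge7$, their total weight is at least $2e^{H'}-2\ge e^{H'}$.
\end{proof}

\begin{lem}\label{lem:amplify} Suppose that $(S,T,U,H)$ is attainable, with $U\le\log_5y$ and $100\le H\le\log_5y$. Then, as $x\to\infty$,
\[ \log R(x/\log^2x)\ge\big(1-O(H^{-1/2})-o(1)\big)\frac H{U+T\log^*x}\cdot\frac{\log x}{\log_2x}. \]
\end{lem}

\begin{proof} Starting from the given quadruple at $i=0$, define $(S_i,T_i,U_i,H_i)$ by the formulas of Lemma \ref{lem:join}, with $c=1$ and $k=k_i=\lfloor\exp\sqrt{H_i}\rfloor$. Then
\[ \tfrac12\sqrt{H_{i+1}}\ge\exp\big(\tfrac12\sqrt{H_i}\big),\qquad\frac{T_{i+1}}{H_{i+1}}\le\big(1+O(H_i^{-1/2})\big)\frac{T_i}{H_i},\qquad\frac{U_{i+1}}{T_{i+1}}\le\frac{U_i}{T_i}+1. \]
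Consequently,
\begin{equation}\label{eq:ratios} \frac{T_i}{H_i}\le\big(1+O(H^{-1/2})\big)\frac TH,\qquad\frac{U_i}{T_i}\le\frac UT+i. \end{equation}
Let $j$ be the last index with $H_j\le\log_3y$. Then $1\le j\le\log^*x$. Also $H_j\gg(\log_4y)^2$, because $H_{j+1}>\log_3y$. For $i<j$, \eqref{eq:ratios} shows that $k_iU_i\le U_{i+1}\le(\log_3y)^2$. So the $j$th quadruple is attainable, by case (i) of Lemma \ref{lem:join}.

Now apply case (ii) three times, taking $k$ to be the integer part of
\[ (\log_3y)^2,\qquad(\log_2y)^2,\qquad\log y/\log_2y, \]
in that order. At each step the current parameters satisfy $U/S\ll\log_5y$ and $\log k=o(H)$. Thus the hypotheses hold, and $H'\sim kH$, $T'\le4kT$, and $U'\le k(U+4T)$. We arrive at an attainable quadruple with $H^*\gg\log y\log_2y$, with $U^*\le(\log y)^2$, and with
\[ \frac{U^*}{H^*}\le(1+o(1))\frac{U_j+84T_j}{H_j}\le\big(1+O(H^{-1/2})+o(1)\big)\frac{U+T\log^*x}H. \]
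Finally, apply Lemma \ref{lem:forest} with $N=1$ and $k=\lfloor t(x/\log^2x)/U^*\rfloor$. Since $\log k\le\log_2x=o(H^*)$,
\[ \log R(x/\log^2x)\ge k(H^*-\log k)=(1+o(1))\frac{H^*}{U^*}\cdot\frac{\log x}{\log_2x}.\qedhere \]
\end{proof}

\subsection{The initial trees}\label{sec:seed}
It remains to find a starting point with $H/T$ close to $\kappa$.

\begin{lem}\label{lem:seed} Fix $0<z<\kappa$. There are arbitrarily large constants $T$, and for each of them a constant $U$, such that $(T-1,T,U,zT)$ is attainable by squarefree trees for all large $x$.
\end{lem}

\begin{proof} Let $f_j(q)$ count the diagrams with root $q$ and height at most $j$, and extend $f_j$ multiplicatively as before. Thus $f_0(q)=1$ and $f_{j+1}(q)=\sum_{d\mid q-1}f_j(d)$. For fixed $j$ and $T$, the function $f_j$ is bounded on $[1,2y^T]$, independently of $x$. For $t\ge1$, define $F_0(t)=1$ and
\begin{equation}\label{eq:F} F_{j+1}(t)=1+\sum_{k\ge1}\frac1{k!}\int_{\substack{t_1,\dots,t_k\ge1\\t_1+\dots+t_k\le t}}\prod_{i=1}^kF_j(t_i)\frac{dt_i}{t_i}. \end{equation}
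For fixed $j$ and $t$, as $x\to\infty$,
\begin{equation}\label{eq:limit} \sum_{y<q\le y^t}\frac{f_j(q)}q\to\int_1^tF_j(v)\frac{dv}v,\qquad\sum_{d\le y^t}\frac{f_j(d)}d\to F_{j+1}(t). \end{equation}
Indeed, the first statement for $j=0$ is Mertens' theorem. The first statement implies the second, since the limiting measure is absolutely continuous and tuples with a repeated prime contribute $O(1/y)$. The second implies the first for $j+1$, by \eqref{eq:T}.

The function $F_j(t)$ is nondecreasing in both $j$ and $t$. Let $F(t)=\sup_jF_j(t)\in[1,\infty]$, a fixed point of \eqref{eq:F}. Fix $z'\in(z,\kappa)$, and suppose that $F(t)\le e^{z't}$ for all large $t$. Then $\Psi(s)=\int_1^\infty F(t)e^{-st}\,dt/t$ is finite for $s>z'$. Taking Laplace transforms in \eqref{eq:F} gives
\[ -\Psi'(s)=\int_1^\infty F(t)e^{-st}\,dt=G(s,\Psi(s)). \]
As $\Psi(s)\ll e^{-s}$ for large $s$, the constant in Lemma \ref{lem:ode} is zero. But then $\kappa e^{E(\kappa)-\Psi(\kappa)}=\Delta(\kappa)=0$, which is absurd. So there are arbitrarily large $T$, and corresponding $j$, with $F_{j+1}(T-1)>2Te^{zT}$. Fix such a pair. By \eqref{eq:T} and \eqref{eq:limit}, for large $x$,
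\begin{equation}\label{eq:seed} \sum_{y^{T-1}<q\le y^T}\frac1q\sum_{d\mid q-1,\ d\le y^{T-1}}f_j(d)\ge2e^{zT}. \end{equation}
The inner sum counts certain diagrams with root $q$ and height at most $j+1$, whose other labels are at most $y^{T-1}$. The labels at any one depth have product at most $q$, so the values are at most $y^U$, where $U=(j+2)T$.

Let $N\le x^4$. For $y<q\le y^T$, let $\Pi(q)$ be the multiset of labels of the largest diagram with root $q$ and height at most $j+1$. It has $O(1)$ elements. Call $q$ \emph{bad} if $\Pi(q)$ contains a divisor of $N$ or a repeated element. If $q$ is not bad, the values of the diagrams just counted are distinct squarefree trees of type $(T-1,T,U)$, coprime to $N$. Since the inner sum in \eqref{eq:seed} is bounded, it suffices to show that the bad primes have reciprocal sum $o(1)$, uniformly in $N$.

By \eqref{eq:T}, if a set of rough integers has reciprocal sum $o(1)$, then so does the set of $q\in(y,y^T]$ for which $q-1$ has a divisor in it. Iterating, if a set of primes exceeding $y$ has reciprocal sum $o(1)$, then so does the set of $q$ for which $\Pi(q)$ meets it. Both implications are uniform. This disposes of the divisors of $N$, since
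\[ \sum_{p\mid N,\ p>y}\frac1p\le\frac{4\log x}{y\log y}=o(1). \]
If $\Pi(q)$ has a repeated element, then it contains a prime $q'$ with $p_1p_2\mid q'-1$, where $p_1\ne p_2$ and $\Pi(p_1)$ meets $\Pi(p_2)$. For each $p_1$, the possible $p_2$ have reciprocal sum $o(1)$. Hence so do the products $p_1p_2$, then the primes $q'$, and then the primes $q$.
\end{proof}

\subsection{Denouement}\label{sec:end}
Lemmas \ref{lem:seed} and \ref{lem:amplify} give
\[ \log R^\flat(x/\log^2x)\ge\big(1-O((zT)^{-1/2})-o(1)\big)\frac{z\log x}{\log_2x\cdot\log^*x}. \]
Here $T$ may be arbitrarily large and $z$ arbitrarily close to $\kappa$. In \eqref{eq:upper}, $\eta$ may be arbitrarily small. Theorem \ref{thm:main} now follows from \eqref{eq:AR}.

\begin{rmk} A slightly weaker lower bound needs only Lemma \ref{lem:BV}. For a large constant $T$, the primes themselves show that $(4,T,T,\log_2(T/4)-1)$ is attainable. Run the proof of Lemma \ref{lem:amplify} using case (ii) at every step. Then $U_i\le2T_i$ throughout, and each step multiplies $T_i/H_i$ by $3+O(H_i^{-1/2})$. The outcome is
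\[ \log A^\flat(x)\gg\frac{\log x}{3^{\log^*x}\log_2x}. \]
With the elementary upper bound proved next, this shows that both $\log A(x)$ and $\log A^\flat(x)$ are $\log x/(\log_2x)^{1+o(1)}$, without Lemmas \ref{lem:II} and \ref{lem:FR}.
\end{rmk}

\section{Proof of Theorem \ref{thm:all}}
For the upper bound, write $n=n_1n_2$, where $n_2$ is rough and $n_1$ has no prime factor exceeding $y$. Then $b(n)\ge b(n_2)$. Since $y\le\log x$, there are $\exp(O(\log x/\log_2x))$ choices for $n_1\le x$; see \cite[\S7.1]{MV}. By Lemma \ref{lem:count}, each value of $b(n_2)$ arises from at most $8^{t(x)}$ integers $n_2\le x$. Summing the reciprocals of these values gives $\log R(x)\ll\log x/\log_2x$.

For the lower bound, let $\nu=\lfloor\sqrt{\log^*x}\rfloor$ and $N\le x^4$. For $1\le i\le\nu$, let $\Pp_i$ be the set of primes in $(y^{4+(i-1)/\nu},y^{4+i/\nu}]$ that do not divide $N$ and that, if $i>1$, are congruent to $1$ modulo some member of $\Pp_{i-1}$. Let $\sigma_i=\sum_{p\in\Pp_i}1/p$. Discarding the divisors of $N$ costs at most $y^{-2}$ in each sum, so $\sigma_1\ge1/(6\nu)$. No integer up to $2y^5$ has two prime factors exceeding $y^4$. Hence \eqref{eq:T} applies with $\lambda=\one_{\Pp_i}$ and $B=1$, and gives
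\[ \sigma_{i+1}\ge\frac{\sigma_i}{6\nu}-O\big((\log y)^{-1/4}\big). \]
Since $(7\nu)^\nu=(\log y)^{o(1)}$, induction yields $\sigma_\nu\ge(7\nu)^{-\nu}$.

Each $p_\nu\in\Pp_\nu$ ends a chain $p_1,\dots,p_\nu$ with $p_i\in\Pp_i$ and $p_i\mid p_{i+1}-1$. The $(21\nu)^\nu$ integers $\prod_ip_i^{e_i}$ with $1\le e_i\le21\nu$ are trees with root $p_\nu$, coprime to $N$. The total weight of all these trees is at least $3^\nu$. Therefore $(5-1/\nu,\,5,\,105\nu^2,\,\nu)$ is attainable, and Lemma \ref{lem:amplify} gives
\[ \log R(x/\log^2x)\gg\frac\nu{105\nu^2+5\log^*x}\cdot\frac{\log x}{\log_2x}\gg\frac{\log x}{\log_2x\cdot\sqrt{\log^*x}}. \]
An appeal to \eqref{eq:AR} completes the proof.

\end{document}
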